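\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title[Stationary states for subquadratic diffusion]{Uniqueness and non-uniqueness of stationary states of an aggregation equation with subquadratic diffusion and bounded attractive potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stationary solutions of the aggregation equation with degenerate diffusion of exponent $1<m<2$ and a bounded, integrable, attractive potential in $\R^N$. For every such potential, stationary solutions are unique up to a translation if $m$ is close to one, whereas for $N\geq2$ uniqueness fails if $m$ is close to two. Local minimizers with positive energy occur for all $1<m<2$. For the Gaussian potential, we prove that the stationary solutions form a single curve parametrized by the radius of the support. They are unique for all $1<m<2$ if $N=1$. For $N\geq2$ we give explicit ranges of uniqueness and non-uniqueness, separated by a gap of length $O(N^{-3})$.
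\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the number of stationary solutions of
\begin{equation}\label{eq}
\partial_t\rho=\nabla\cdot\big(\rho\nabla(\eps\rho^{m-1}-G\ast\rho)\big)
\end{equation}
in $\R^N$ for $1<m<2$. Here, $\rho$ is a probability density, $\eps>0$, and $G$ is a bounded, integrable and radially decreasing potential. The equation describes biological aggregation with local repulsion \cite{TBL}. Formally, it is the Wasserstein gradient flow of
\[
E[\rho]=\frac{\eps}{m}\int_{\R^N}\rho^m\,dx-\frac12Q[\rho],\qquad Q[\rho]\coloneqq\int_{\R^N}\rho\,(G\ast\rho)\,dx.
\]

By \cite{CHVY}, stationary solutions are radially decreasing up to a translation. For $m\geq2$, global minimizers are constructed in \cite{Bed}. Uniqueness of stationary solutions is proved for $m=2$ in \cite{BDF} if $N=1$ and in \cite{Kaib} in all dimensions, and for all $m\geq2$ by Delgadino, Yan and Yao \cite{DYY}. See \cite{Deng} for recent stability estimates in this range.

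The range $1<m<2$ is much less understood. In \cite{Kaib}, Kaib shows that a global minimizer exists if and only if
\[
\eps\leq\eps_0\coloneqq\sup_\rho\frac m2\,\frac{Q[\rho]}{\|\rho\|_{L^m}^m},
\]
where the supremum is taken over probability densities and is attained. The one-dimensional computations of Burger, Fetecau and Huang \cite{BFH} suggest the following picture. Each radius $R$ of the support belongs to exactly one stationary solution and one coefficient $\eps(R)$. The function $\eps(R)$ increases to a limit larger than $\eps_0$, and beyond $\eps_0$ the solutions are local minimizers only. In \cite[Section 7]{Kaib}, uniqueness and monotonicity are taken as hypotheses in arbitrary dimensions in order to deduce that stationary solutions with positive energy exist. Uniqueness is left there as an open problem.

Two kinds of results have been obtained since. For Riesz potentials, homogeneity leads to uniqueness in the diffusion-dominated range \cite{CCH,CGHMV}. On the other hand, for each given $m\in(1,2)$, potentials with many stationary solutions are constructed in \cite{DYY} by repeatedly modifying the tail of a potential. Neither decides what happens for a prescribed bounded potential such as the Gaussian. The stationary equation is a superlinear convolution equation; see \cite{HM} for the difficulties this causes and for a piecewise linear case.

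We show that the answer depends on $m$, in the same way for all potentials. If $m$ is close to one, stationary solutions are unique for every $\eps$. If $m$ is close to two and $N\geq2$, they are not. Thus the conjectured picture is false in higher dimensions, and the uniqueness theorem for $m\geq2$ breaks down immediately below $m=2$ for \emph{every} potential of our class. Local minimizers with positive energy exist without any additional hypothesis. For the Gaussian potential we treat all $1<m<2$. We prove uniqueness for prescribed $R$ in all dimensions, the entire picture of \cite{BFH} for $N=1$, and explicit ranges of its validity and failure for $N\geq2$.

The results are stated in Section \ref{s:main}. Section \ref{s:apriori} contains a priori estimates and Section \ref{s:local} the construction of local minimizers. Exponents close to one and close to two are treated in Sections \ref{s:one} and \ref{s:two}, and the Gaussian potential in Section \ref{s:gauss}. Section \ref{s:disc} describes what remains open.

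\section{Notation and main results}\label{s:main}
Throughout, we assume that
\begin{enumerate}[label=(G\arabic*)]
\item $G>0$ and $\|G\|_{L^1}=1$,
\item $G\in W^{1,1}(\R^N)\cap C^2(\R^N)$, and $G$, $\nabla G$, $D^2G$ are bounded,
\item $G(x)=g(|x|)$ with $g'(r)<0$ for $r>0$,
\item $g''(0)<0$.
\end{enumerate}
These are the assumptions of \cite{Kaib} together with the boundedness of the derivatives. We write $\cP$ for the set of probability densities and $B_R$ for the ball of radius $R$ about the origin. A \emph{stationary solution} is a function $\rho\in L^m\cap\cP$ with $\eps\frac{m-1}{m}\nabla\rho^m=\rho\nabla(G\ast\rho)$ in distributions. Stationary solutions are always counted up to translations. Local minimality refers to the $L^m$-norm on $L^m\cap\cP$.

\begin{thm}\label{t:general}
Let $G$ satisfy (G1)--(G4).
\begin{enumerate}[label=(\roman*)]
\item For every $1<m<2$ there are $\eps_1>\eps_0$ and $\eps_*\in(0,\eps_1]$ with the following properties. For each $0<\eps<\eps_1$ there is a compactly supported stationary solution which is a local minimizer of $E$. For $\eps=\eps_*$ there is a stationary solution with support $\R^N$.
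\item There is $m_-\in(1,2)$ such that for $1<m<m_-$ there is exactly one stationary solution if $0<\eps\leq\eps_*$, and none if $\eps>\eps_*$. In particular, $\eps_0<\eps_1=\eps_*$.
\item If $N\geq2$, there is $m_+\in(1,2)$ such that for each $m_+<m<2$ there are at least two stationary solutions for some $\eps$. If $\int|x|^2G\,dx<\infty$, there are two compactly supported ones for all $\eps$ in an interval of positive length.
\end{enumerate}
\end{thm}

By the definition of $\eps_0$, the local minimizers in (i) have positive energy if $\eps_0<\eps<\eps_1$.

For $N\geq2$ we define two exponents in $(1,2)$. Let $\underline m_N$ be the unique root of $m^{N+2}(2-m)^N=1$ in this interval. Let $\overline m_N=1+1/p_N$, where $p_N>1$ is the solution of
\begin{equation}\label{Sigma}
\Sigma_N(p)\coloneqq\sum_{j=1}^\infty\binom{N/2+j-1}{j}\frac{1}{p+p^2+\dots+p^{2j-1}}=1.
\end{equation}
The function $\Sigma_N$ decreases from $+\infty$ to $0$ on $(1,\infty)$.

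\begin{thm}\label{t:gauss}
Let $G(x)=(2\pi)^{-N/2}e^{-|x|^2/2}$ and $1<m<2$.
\begin{enumerate}[label=(\roman*)]
\item For every $R\in(0,\infty]$ there is exactly one pair $(\eps(R),\rho_R)$ such that $\rho_R$ is a stationary solution with coefficient $\eps(R)$ and support $\overline{B_R}$. The function $\eps(R)$ is continuous on $(0,\infty]$ and tends to $0$ as $R\to0$. The density $\rho_\infty$ is the Gaussian with variance $\frac{m-1}{2-m}$, and
\[
\eps(\infty)=\eps_*=(m-1)^{N/2}\Big(\frac{2-m}{2\pi(m-1)}\Big)^{N(2-m)/2}.
\]
\item If $N=1$, or if $N\geq2$ and $m<\underline m_N$, then $\eps(R)$ is strictly increasing. Hence the conclusions of Theorem \ref{t:general}(ii) hold.
\item If $N\geq2$ and $m>\overline m_N$, then $\max_R\eps(R)>\eps_*$. For every $\eps$ strictly between these two numbers there are at least two compactly supported stationary solutions.
\end{enumerate}
\end{thm}

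Numerically, $\underline m_2\approx1.62$, $\overline m_2\approx1.71$, $\underline m_3\approx1.48$ and $\overline m_3\approx1.53$.

\section{A priori estimates and continuation of stationary solutions}\label{s:apriori}
We use the following result from \cite[Lemma 3, Theorem 4 and Corollary 8]{Kaib}, which rests on \cite[Theorem 2.2]{CHVY}. A stationary solution $\rho$ is continuous. After a translation it is radially non-increasing, and $\eps\rho^{m-1}=(G\ast\rho-\ell)_+$ for some $\ell\geq0$.

Put $p\coloneqq\frac1{m-1}>1$, and let $X$ be the Banach space of continuous radial functions vanishing at infinity. A \emph{profile} is a pair $(\lambda,u)$ with $\lambda\geq0$, $u\in X\setminus\{0\}$ and
\begin{equation}\label{profile}
u=G\ast(u-\lambda)_+^p.
\end{equation}
For a profile we always write
\[
\theta=(u-\lambda)_+,\qquad\varrho=\theta^p,\qquad V=p\,\theta^{p-1},\qquad M=\int\varrho\,dx=\int u\,dx.
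\]
We call $M$ its mass. The support of $\varrho$ is compact if and only if $\lambda>0$.

\begin{lem}\label{l:basic}
\begin{enumerate}[label=(\roman*)]
\item For profiles in a compact subset of $\R\times X$, the functions $u$ have a common integrable majorant.
\item The formulas $\eps=M^{m-2}$ and $\rho=\varrho/M$ define a bijection from the profiles onto the pairs consisting of a coefficient and a stationary solution.
\item If $\phi$ is bounded, odd in $x_1$ and compactly supported in $\{V>0\}$, then
\begin{equation}\label{schur}
Q[\phi]\leq\int\frac{\phi^2}{V}\,dx.
\end{equation}
In particular, $V(x)\leq C_\eta$ for $|x|\geq\eta>0$, where $C_\eta$ depends only on $G$ and $\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Choose $L$ such that $u^{p-1}\leq\frac12$ outside $B_L$. Then $u\leq\frac12G\ast u+C\,G\ast1_{B_L}$. Iteration gives $u\leq C\sum_{n\geq0}2^{-n}G^{\ast(n+1)}\ast1_{B_L}$.

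(ii) A stationary solution yields a profile with $\varrho=\eps^{1/(m-2)}\rho$. Conversely, for a profile $M$ is finite by (i), and $\varrho/M\in C^1$ is a stationary solution. In particular, $\varrho$ and $u$ are radially non-increasing.

(iii) Let $w=-\partial_1u$ and let $\bar y$ be the reflection of $y$ in $\{y_1=0\}$. Since $Vw=-\partial_1\varrho$, we have
\[
w(x)=\int_{\{y_1>0\}}\big(G(x-y)-G(x-\bar y)\big)(Vw)(y)\,dy.
\]
The kernel is symmetric and positive for $x_1,y_1>0$, so $w>0$ in this half-space. We obtain \eqref{schur} by integrating
\[
2\phi(x)\phi(y)\leq\phi(x)^2\frac{(Vw)(y)}{(Vw)(x)}+\phi(y)^2\frac{(Vw)(x)}{(Vw)(y)}
\]
against the kernel. For the last claim take $\phi=\operatorname{sgn}(x_1)1_{B_\eta}$, for which $Q[\phi]>0$, and use that $V$ is radially non-increasing.
\end{proof}

\begin{lem}\label{l:compact}
For fixed $p$ and $\Lambda$, the profiles with $\lambda\leq\Lambda$ form a compact subset of $\R\times X$.
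\end{lem}
\begin{proof}
From $u(0)\leq u(0)^p$ we get $u(0)\geq1$. By Lemma \ref{l:basic}(iii), $u(e_1)$ is bounded. Moreover, $G(y)\leq C\int_{\partial B_1}G(e-y)\,d\sigma(e)$ for all $y$. This is clear for $|y|\leq1$, and otherwise it follows from $|e-y|\leq|y|$ for $e\cdot y\geq|y|/2$. Thus $u(0)\leq Cu(e_1)$. As $\nabla G\in L^1$, the functions $u$ are uniformly Lipschitz.

Every sequence of profiles therefore has a subsequence converging locally uniformly to a non-zero, radially non-increasing solution $(\lambda,u)$ of \eqref{profile}. Its limit $c$ at infinity satisfies $c=(c-\lambda)_+^p$. If $c>0$, then $V\geq pc/(c-\lambda)\geq p$ everywhere. Passing to the limit in \eqref{schur} gives $Q[\phi]\leq p^{-1}\|\phi\|_{L^2}^2$ for all $\phi\in C_c(\R^N)$ which are odd in $x_1$. This fails for $\phi(\cdot/n)$ with $\phi\neq0$ and $n$ large. Hence $c=0$, and by monotonicity the convergence is uniform.
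\end{proof}

A profile is \emph{non-degenerate} if $v=G\ast(Vv)$ has no non-zero solution $v\in X$. We use non-degeneracy to continue solutions in a parameter, as is done for fractional Schr\"odinger equations in \cite{FL}.

\begin{lem}\label{l:curves}
Suppose that, for a given $p$, all profiles are non-degenerate. Then they form finitely many disjoint $C^1$-curves $[0,\infty)\ni\lambda\mapsto u_\lambda\in X$. Along each curve, $M(\lambda)\to\infty$ as $\lambda\to\infty$, and $z\coloneqq\partial_\lambda u_\lambda-1$ satisfies
\begin{equation}\label{z}
z=G\ast(Vz)-1.
\end{equation}
If $V$ has an integrable majorant locally uniformly in $\lambda$, in particular if $p\geq2$, then $M\in C^1([0,\infty))$ and $\partial_\lambda M=\int Vz\,dx$.
\end{lem}
\begin{proof}
The map $(\lambda,u)\mapsto u-G\ast[(u-\lambda)_+^p-(-\lambda)_+^p]$ is of class $C^1$ from $\R\times X$ to $X$. At a profile, its derivative in $u$ is an injective compact perturbation of the identity. By the implicit function theorem and Lemma \ref{l:compact}, the projection $(\lambda,u)\mapsto\lambda$ is a proper local homeomorphism from the set of profiles to $[0,\infty)$. It is therefore a trivial finite covering. Further, $\lambda<u(0)\leq G(0)M$. The remaining claims follow by differentiation and dominated convergence.
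\end{proof}

\section{Existence of local minimizers}\label{s:local}
Let $\cE[\varrho]\coloneqq\frac1m\int\varrho^m-\frac12Q[\varrho]$, so that $\cE[M\rho]=M^2E[\rho]$ for $\eps=M^{m-2}$. We minimize $\cE$ behind an energy barrier; compare \cite{JL} for Schr\"odinger equations.

First note that $Q$ is sequentially weakly continuous on the non-negative, radially non-increasing functions in $L^m$. Indeed, a bounded sequence of such functions is dominated by $C|x|^{-N/m}$, so that its tails are uniformly small in $L^2$, and on a ball convolution with $G$ is compact. By Young's inequality and Riesz's rearrangement inequality, $Q[\varrho]/\|\varrho\|_{L^m}^2$ thus attains its maximum at a radial function $\varrho_*\geq0$. We normalize it by $Q[\varrho_*]=\int\varrho_*^m$. The Euler--Lagrange equation is $\varrho_*^{m-1}=G\ast\varrho_*$, so $\varrho_*$ belongs to a profile with $\lambda=0$. Let $M_*$ be its mass, and put
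\[
\eps_*\coloneqq M_*^{m-2},\qquad d\coloneqq\cE[\varrho_*]>0,\qquad
\cA\coloneqq\Big\{\varrho\in L^m\setminus\{0\}\,\Big|\,\varrho\geq0,\ \int\varrho^m\leq Q[\varrho]\Big\}.
\]

\begin{lem}\label{l:local}
Suppose that some $\varrho\in\cA$ satisfies $\int\varrho\leq M$ and $\cE[\varrho]<d$. Then for $\eps=M^{m-2}$ there is a compactly supported stationary solution which is a local minimizer of $E$.
\end{lem}
\begin{proof}
On $\cA\cap\{\int\varrho\leq M\}$, the maximality of $\varrho_*$ implies
\[
\int\varrho_*^m\leq\int\varrho^m\leq Q[\varrho]\leq G(0)M^2.
\]
By rearrangement and weak compactness, $\cE$ has a radial minimizer $\varrho$ on this set. If $\int\varrho^m=Q[\varrho]$, then $\cE[\varrho]=(\frac1m-\frac12)\int\varrho^m\geq d$, which is excluded. So $\varrho$ is a local minimizer on the convex set $\{\varrho\geq0,\ \int\varrho\leq M\}$. Consequently, $\varrho^{m-1}=(G\ast\varrho-\lambda)_+$ with $\lambda\geq0$ and $\lambda(M-\int\varrho)=0$. Multiplying by $\varrho$ gives $\lambda\int\varrho=Q[\varrho]-\int\varrho^m>0$. Hence $\lambda>0$ and $\int\varrho=M$.
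\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}(i)]
Let $M_1=\inf\{\int\varrho\mid\varrho\in\cA,\ \cE[\varrho]<d\}$. It is positive by the inequalities in the last proof. Lemma \ref{l:local} applies to all $\eps<\eps_1\coloneqq M_1^{m-2}$. The functions $s\varrho_*$ with $s>1$ are admissible, so that $M_1\leq M_*$. Since $\eps_0$ is attained, there is also a function $\varrho$ of mass $\eps_0^{1/(m-2)}$ with $\cE[\varrho]=0$. It satisfies $\int\varrho^m=\frac m2Q[\varrho]<Q[\varrho]$. Hence $s\varrho$ is admissible for some $s<1$, and $\eps_1>\eps_0$.
\end{proof}

\section{Uniqueness of stationary solutions for exponents close to one}\label{s:one}
The estimate \eqref{schur} does not depend on $p$. It forces all profiles to concentrate as $p\to\infty$.

\begin{lem}\label{l:conc}
As $p\to\infty$, uniformly over all profiles, $\int_{B_1}|x|^2V\,dx$ stays bounded and $\int_{\{|x|>\eta\}}V\,dx\to0$ for every $\eta>0$.
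\end{lem}
\begin{proof}
Since $\varrho\leq Vu/p$, Lemma \ref{l:basic}(iii) gives $\int_{\{|x|>\eta\}}\varrho\leq C_\eta M/p$. By (G2), it follows that $U\coloneqq u/M\to G$ in $C^2_{\mathrm{loc}}$, uniformly over all profiles. As $\theta/u$ is radially non-increasing, we have
\[
V(x)\leq C_{\eta/2}\Big(\frac{U(x)}{U(\eta e_1/2)}\Big)^{p-1}\qquad\text{for }|x|\geq\eta.
\]
For large $p$ the quotient is bounded by a constant less than one, because $g(\eta)<g(\eta/2)$. Together with $\int U=1$, this proves the second claim. Next, $\nabla U=G\ast(V\nabla U)$ implies
\[
-\Delta U(0)=\int V\,\nabla G\cdot\nabla U\,dx.
\]
The integrand is non-negative. For large $p$ we have $\nabla G\cdot\nabla U\geq c|x|^2$ in $B_1$ by (G3), (G4) and the convergence in $C^2$. This proves the first claim.
\end{proof}

\begin{lem}\label{l:coercive}
There is $p_-\geq2$ such that the following holds for $p>p_-$. Let $V_1,V_2$ belong to two profiles and let $W=V_1+V_2$. If $\phi\in L^1$ is even, vanishes where $W=0$, and $\int\phi=0$, then $Q[\phi]\leq\frac12\int\phi^2/W$.
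\end{lem}
\begin{proof}
We have $Q[\phi]=\iint\tilde G(x,y)\phi(x)\phi(y)\,dx\,dy$ with
\begin{align*}
\tilde G(x,y)&=\tfrac12\big(G(x+y)+G(x-y)\big)-G(x)-G(y)+G(0)\\
&=\frac12\int_0^1\!\!\int_0^1x\cdot\big(D^2G(sx+ty)-D^2G(sx-ty)\big)y\,ds\,dt.
\end{align*}
Thus $|\tilde G|\leq C\min\{1,|x|,|y|\}$ everywhere, and $|\tilde G|\leq c_\eta|x||y|$ on $B_\eta\times B_\eta$, where $c_\eta\to0$ as $\eta\to0$. For $\eta\leq1$ we obtain
\[
\iint\tilde G^2\,W(x)W(y)\leq c_\eta^2\Big(\int_{B_1}|x|^2W\Big)^2+C\int\min\{1,|x|^2\}W\int_{\{|y|>\eta\}}W.
\]
By Lemma \ref{l:conc}, this is at most $\frac14$ if first $\eta$ is chosen small and then $p$ large. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}(ii)]
Let $p>p_-$. Consider two profiles of the same mass and put $\phi=\varrho_1-\varrho_2$. By the mean value theorem, $\phi=W_0\,(G\ast\phi-\lambda_1+\lambda_2)$ with $0\leq W_0\leq W$. Hence $\int\phi^2/W\leq Q[\phi]$, and $\phi=0$ by Lemma \ref{l:coercive}. This proves uniqueness.

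It remains to determine the possible masses. For a given profile, Lemma \ref{l:coercive} shows that $H[\phi]=\int\phi^2/V-Q[\phi]$ is positive definite on even functions with integral zero. On the other hand, $H[\varrho]=\int\varrho\,(\theta/p-u)<0$. If $v\in X$ solves $v=G\ast(Vv)$, then $Vv$ lies in the kernel of $H$, so that $H[\varrho-cVv]<0$ for all $c\in\R$. This forces $\int Vv=0$, then $Vv=0$, and finally $v=0$.

So Lemma \ref{l:curves} applies. By uniqueness for large masses there is only one curve, and it starts at $\varrho_*$. If $\int Vz=0$ at some point of it, then $H[Vz]=0$ by \eqref{z}. Hence $Vz=0$ and $z=-1$, which is absurd. Thus $M$ increases strictly from $M_*$ to $\infty$.
\end{proof}

\section{Non-uniqueness of stationary solutions for exponents close to two}\label{s:two}
The mechanism is that mass can be removed from the tail of a non-compact solution at almost no cost in energy. Let $N\geq2$ and $\delta\coloneqq2-m$, and assume for now that $G$ has a finite second moment.

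Dilating $G$, with its integral fixed, dilates all profiles and multiplies all masses by one factor. So we may replace $G$ by its dilation $G_\delta$ with $\int|x|^2G_\delta=2N\delta$. Then $(1-\hat G_\delta(\xi))/\delta$ lies in $[0,|\xi|^2]$ and tends to $|\xi|^2$ as $\delta\to0$. Since $\nabla G\in L^1$, we also have $|\xi|^2\hat G_\delta^2\leq C(1-\hat G_\delta)/\delta$. With $Q$ and $\cE$ now referring to $G_\delta$, define
\[
I_\delta[f]=\frac1\delta\Big(\int f^m-Q[f]\Big),\qquad J_\delta[f]=\frac1\delta\,\cE[f]=\frac12I_\delta[f]+\frac1{2m}\int f^m.
\]
On positive Schwartz functions these functionals converge to
\[
I_0[f]=\int\big(|\nabla f|^2-f^2\log f\big),\qquad J_0[f]=\frac12I_0[f]+\frac14\int f^2.
\]
Logarithmic limits of this kind appear in \cite{JP,WZ}. The function $f_0=e^{N/2-|x|^2/4}$ solves
\begin{equation}\label{log}
-\Delta f=f\log f.
\end{equation}
We put $M_0=\int f_0$ and $d_0=J_0[f_0]=\frac14\|f_0\|_{L^2}^2$. The logarithmic Sobolev inequality \cite[Theorem 8.14]{LL} reads
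\begin{equation}\label{LSI}
I_0[f]\geq\|f\|_{L^2}^2\log\big(\|f_0\|_{L^2}/\|f\|_{L^2}\big).
\end{equation}

\begin{lem}\label{l:test}
There is a positive Schwartz function $f_1$ with $\int f_1<M_0$, $I_0[f_1]<0$ and $J_0[f_1]<d_0$.
\end{lem}
\begin{proof}
Let $\chi$ be a smooth cut-off function with $1_{B_1}\leq\chi\leq1_{B_2}$. Let $\psi_L$ be the multiple of $\chi(x/L)/(1+|x|^2)$ with integral $2M_0$. Since $N\geq2$,
\[
\int\big(|\nabla\psi_L|^2+(1+|x|^2)\psi_L^2\big)\leq C\Big(\int_{B_L}\frac{dx}{1+|x|^2}\Big)^{-1}\to0\qquad\text{as }L\to\infty.
\]
For $\phi=f_0-\psi_L$ we have $\int\phi=-M_0$ and
\begin{gather*}
I_0[f_0+s\phi]=-s\int f_0\phi+o(s),\\
J_0[f_0+s\phi]=d_0-\frac{s^2}2\int\big((1+\log f_0)\phi^2-|\nabla\phi|^2\big)+o(s^2).
\end{gather*}
Both integrals tend to $\|f_0\|_{L^2}^2$ as $L\to\infty$. Fix a large $L$ and take $f_1=f_0+s\phi$ with $s>0$ small.
\end{proof}

Let $A=(M_0G_\delta(0))^p$, so that $A\to\infty$ and $\log A=O(|\log\delta|)$. For $M\leq M_0$, let $\cC_M$ be the set of radially non-increasing functions with $0\leq f\leq A$ and $\int f\leq M$.

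\begin{lem}\label{l:limit}
Let $\delta\to0$ along a sequence, and let $f_\delta\in\cC_{M_0}\setminus\{0\}$ satisfy $I_\delta[f_\delta]\leq0$. Then $\liminf\int f_\delta^m\geq4d_0$. If in addition $f_\delta^{m-1}=G_\delta\ast f_\delta$, then $\int f_\delta\to M_0$.
\end{lem}
\begin{proof}
It suffices to prove the claims along a subsequence. Put $v=G_\delta\ast f_\delta$ and $D=(\int f_\delta^2-Q[f_\delta])/\delta$. By Plancherel's theorem,
\[
\|\nabla v\|_{L^2}^2\leq CD,\qquad\|f_\delta-v\|_{L^2}^2\leq2\delta D.
\]
From $I_\delta[f_\delta]\leq0$ and $1-s^{-\delta}\leq\delta\log s$ we get
\begin{equation}\label{D}
D\leq\int f_\delta^2\log f_\delta.
\end{equation}
Distinguishing the cases $f_\delta\leq2v$ and $f_\delta>2v$, we find for every $\eta>0$
\begin{equation}\label{major}
f_\delta^2\log_+f_\delta\leq C(\eta)\,v^{2+\eta}+4(f_\delta-v)^2\log A.
\end{equation}
Since $\delta\log A\to0$, this gives $\|\nabla v\|_{L^2}^2\leq CD\leq C(\eta)\int v^{2+\eta}$ for small $\delta$. As $\|v\|_{L^1}\leq M_0$, the Gagliardo--Nirenberg inequalities yield
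\[
\int v^{2+1/N}\leq C\|\nabla v\|_{L^2}^{2(N+1)/(N+2)},\qquad\int v^{2+4/N}\leq C\|v\|_{L^2}^{4/N}\|\nabla v\|_{L^2}^2.
\]
The first shows that $D$ and $\|v\|_{H^1}$ are bounded, and the second that $\|v\|_{L^2}\geq c>0$.

Because $v\leq C|x|^{-N}$, we may assume that $v\to f\neq0$ in $L^2\cap L^{2+1/N}$, and that $f_\delta\to f$ in $L^2$ and almost everywhere. By \eqref{major}, $\int f_\delta^2\log_+f_\delta\to\int f^2\log_+f$. In \eqref{D} we apply Fatou's lemma to the negative part of the integrand and, in Fourier variables, to $D$. This gives $I_0[f]\leq0$. By \eqref{LSI}, $\int f^2\geq4d_0$, and the first claim follows from Fatou's lemma.

Under the additional assumption, $(f_\delta-G_\delta\ast f_\delta)/\delta=(f_\delta-f_\delta^{1-\delta})/\delta$. The right-hand side is bounded in modulus by $C(1+f_\delta^{3/2})$. So $f\in H^1\cap L^1$ solves \eqref{log}, and by elliptic regularity it is bounded and of class $C^2$. It remains to show that $f=f_0$, because Fatou's lemma then gives the second claim.

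This uniqueness is known \cite{AMS,Troy}, and we include a short proof. Regard $f$ as a function of $r=|x|$, positive exactly on $[0,R)$ with $R\leq\infty$. Put
\[
y=r+2f'/f,\qquad Z=r^{N-1}f^2y'=r^{N-1}\big(f^2+2ff''-2(f')^2\big).
\]
Differentiating \eqref{log} gives $Z'=(N-1)r^{N-3}f^2y$. Hence $yZ$ vanishes at $0$, and
\[
(yZ)'=r^{N-1}f^2(y')^2+(N-1)r^{N-3}f^2y^2.
\]
If $y\not\equiv0$, then $yZ>0$ from some radius on, and there $|Z|$ is positive and increasing. But $Z(R)=0$ if $R<\infty$, and $Z$ is integrable on $(1,\infty)$ by \eqref{log} if $R=\infty$. So $y\equiv0$, and \eqref{log} gives $f=f_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}(iii)]
\emph{Finite second moment.} Fix $M'\in(\int f_1,M_0)$ and $d'>0$ with $J_0[f_1]<d'<d_0$. By Lemmas \ref{l:test} and \ref{l:limit}, the following holds for all small $\delta$ and all $M\in[\int f_1,M']$, where $\cC=\cC_M$ and $\cA'=\{f\in\cC\setminus\{0\}\mid I_\delta[f]\leq0\}$.
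\begin{enumerate}[label=(\alph*)]
\item The decreasing rearrangement of $f_1$ lies in $\cA'$ and has $J_\delta<d'$.
\item On $\cA'$ we have $\int f^m\geq2md'$.
\item No $f\in\cC\setminus\{0\}$ satisfies $f^{m-1}=G_\delta\ast f$.
\end{enumerate}
The elements of $\cC$ are dominated by $\min\{A,C|x|^{-N}\}$. By Helly's theorem, $\cC$ is a compact convex subset of $L^2$, and $I_\delta$ and $J_\delta$ are continuous on it. By (b), $\cA'$ is compact, and $J_\delta\geq d'$ on its boundary in $\cC$, where $I_\delta=0$.

For $f\in\cC$ let $\cT f=(G_\delta\ast f-\lambda)_+^p$, with the smallest $\lambda\geq0$ for which $\int\cT f\leq M$. Then $\cT f\in\cC$ is the unique minimizer on $\cC$ of
\[
\Phi_f[h]=\frac1m\int h^m-\int h\,(G_\delta\ast f).
\]
In particular, $\cT$ is continuous. By (c), every non-zero fixed point of $\cT$ belongs to a profile with $\lambda>0$ and mass $M$. The functional $\Phi_f$ is strongly convex on $\cC$ with constant $c=(m-1)A^{m-2}<1$, and
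\[
\cE[h]-\cE[f]=\Phi_f[h]-\Phi_f[f]-\tfrac12Q[h-f].
\]
Since $|Q[h-f]|\leq\|h-f\|_{L^2}^2$, we obtain
\begin{equation}\label{descent}
\cE[f+\tau(\cT f-f)]\leq\cE[f]-\frac{c\tau}4\|\cT f-f\|_{L^2}^2\qquad\text{for }0\leq\tau\leq\frac c2.
\end{equation}

Let $\varrho_1$ minimize $J_\delta$ on $\cA'$. By (a), $J_\delta[\varrho_1]<d'$, so $\varrho_1$ is an interior point of $\cA'$ in $\cC$. By \eqref{descent}, it is a fixed point of $\cT$.

A second one is found by a mountain pass argument in the spirit of \cite{AR}. Let $\cS f=f+\frac c2(\cT f-f)$, and let $\Gamma$ be the segment from $0$ to $\varrho_1$. Each set $\cS^n\Gamma$ is connected and contains $0$ and $\varrho_1$, so it meets the boundary of $\cA'$. The compact sets $\{f\in\Gamma\mid J_\delta[\cS^nf]\geq d'\}$ are therefore non-empty, and they are nested by \eqref{descent}. Let $f$ be a common point. Again by \eqref{descent}, $\cT\cS^nf-\cS^nf\to0$. Any limit point $\varrho_2$ of $(\cS^nf)$ is thus a fixed point of $\cT$ with $J_\delta[\varrho_2]\geq d'$. It differs from $0$ and from $\varrho_1$.

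\emph{Infinite second moment.} We return to the original potential. Let $p-1<N/(N+2)$, and let $u$ and $V$ belong to $\varrho_*$. If $V$ were integrable, then $u\leq C|x|^{-N/(p-1)}$. Then $u=G\ast\varrho_*$, and hence $G$, would have a finite second moment. So $V\notin L^1$, and $\psi_L=2M_*V1_{B_L}/\int_{B_L}V$ satisfies $\int\psi_L^2/V\to0$ as $L\to\infty$. For $\phi=\varrho_*-\psi_L$ and small $s>0$, the function $\varrho=\varrho_*+s\phi$ is positive, has mass $(1-s)M_*$, and satisfies
\begin{gather*}
\int\varrho^m-Q[\varrho]=s(m-2)\int\varrho_*^{m-1}\phi+o(s),\\
\cE[\varrho]=d+\frac{s^2}2\Big(\int\frac{\phi^2}V-Q[\phi]\Big)+o(s^2).
\end{gather*}
The coefficients of $s$ and of $s^2/2$ tend to $(m-2)\int\varrho_*^m<0$ as $L\to\infty$. Lemma \ref{l:local} therefore yields a compactly supported stationary solution for $\eps=\eps_*$, in addition to $\varrho_*/M_*$.
\end{proof}

\section{Classification of stationary solutions for the Gaussian potential}\label{s:gauss}
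Now let $G$ be the Gaussian, $\alpha=N/2$ and $k=(p-1)/p$. We regard radial functions as functions of $t=|x|^2/2$. A prime denotes $d/dt$, and $\kappa_f\coloneqq-f'/f$. For a profile, $\theta$ is positive exactly on $[0,t_R)$, where $t_R=R^2/2\leq\infty$. For $\gamma>0$ define
\[
T_\gamma f(t)=\int_0^\infty e^{-t-s}S_\gamma(ts)f(s)s^{\gamma-1}\,ds,\qquad S_\gamma(y)=\sum_{n=0}^\infty\frac{y^n}{n!\,\Gamma(n+\gamma)}.
\]
Averaging $e^{x\cdot y}$ over spheres shows that $G\ast f=T_\alpha f$. Termwise differentiation and integration by parts give
\begin{equation}\label{Tder}
(T_\alpha f)'=T_{\alpha+1}f-T_\alpha f=T_{\alpha+1}f',
\end{equation}
the last equality for absolutely continuous $f$.

We also use the classical total positivity of these kernels \cite{Karlin}. Since $\xi\mapsto\log S_\gamma(e^\xi)$ is convex, $S_\gamma(t_2s)/S_\gamma(t_1s)$ is non-decreasing in $s$ for $t_1<t_2$. By Chebyshev's integral inequality, for every weight $a\geq0$, $a\not\equiv0$,
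\begin{equation}\label{TP}
h\text{ non-decreasing on }\{a>0\}\quad\Longrightarrow\quad\frac{T_\gamma(ah)}{T_\gamma a}\text{ non-decreasing}.
\end{equation}

\begin{lem}\label{l:shape}
For every profile, $\kappa_u$ is non-decreasing and $\kappa_u\geq k$. If $\lambda=0$, then $u=p^{\alpha/(p-1)}e^{-kt}$.
\end{lem}
\begin{proof}
Let $w=-\varrho'=-Vu'\geq0$. By \eqref{Tder}, $-u'=T_{\alpha+1}w>0$ and $u+u'=T_{\alpha+1}\varrho$. With $\beta=1/\kappa_u$ and $\chi=\theta/u$ we have $\varrho=w\chi\beta/p$. Hence
\begin{equation}\label{beta}
\beta=1+\frac1p\,\Pi(\chi\beta),\qquad\Pi h\coloneqq\frac{T_{\alpha+1}(wh)}{T_{\alpha+1}w}.
\end{equation}
By the symmetry of the kernel, $\Pi$ has norm one on $L^1(\pi)$, where $d\pi=w|u'|t^\alpha dt$. Moreover, $\int\beta\,d\pi=\int wut^\alpha dt\leq\alpha u(0)\int\varrho\,t^{\alpha-1}dt<\infty$. So we may iterate \eqref{beta} and obtain
\[
\beta=\sum_{n=0}^\infty p^{-n}(\Pi\chi)^n1,
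\]
first $\pi$-almost everywhere and then, by \eqref{beta}, everywhere. As $\chi$ is non-increasing with values in $[0,1]$, so is each $(\Pi\chi)^n1$, by \eqref{TP}. Thus $\beta$ is non-increasing and $\beta\leq1/k$. If $\lambda=0$, then $\chi=1$ and $\beta=1/k$. The value of $u(0)$ follows from \eqref{profile}.
\end{proof}

For the maximizer $\varrho_*$, the Gaussian form is known from \cite{Lieb}. The lemma implies that, on $[0,t_R)$, the function $\kappa_V=(p-1)\kappa_\theta=(p-1)\kappa_u/\chi$ is non-decreasing and at least $(p-1)k$. In particular,
\begin{equation}\label{Vdecay}
V\leq V(0)e^{-(p-1)kt}.
\end{equation}

Consider $Kf=G\ast(Vf)$ on the Hilbert space of radial functions with scalar product $\langle f,h\rangle=\int fhV\,dx$. This operator is compact, self-adjoint and positive definite, and it has a positive kernel. Let $\mu_1>\mu_2\geq\dots>0$ be its eigenvalues, and let $\varphi>0$ be the first eigenfunction. By \eqref{Tder} and \eqref{Vdecay}, $K$ maps the Hilbert space continuously into the bounded $C^1$-functions on $[0,\infty)$ with bounded derivative. We extend eigenfunctions to $[0,\infty)$ in this way. The operator
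\[
Ph\coloneqq\frac{K(\varphi h)}{\mu_1\varphi}
\]
satisfies $P1=1$ and is self-adjoint with respect to the probability measure $\nu$ proportional to $V\varphi^2dx$. By \eqref{TP}, it preserves non-decreasing functions.

The next lemma compares the second radial eigenvalue with the translation modes. For Schr\"odinger operators, such a comparison is derived from log-concavity of the ground state in \cite{AB}.

\begin{lem}\label{l:gap}
For every profile, $\mu_1\geq p$ and $\mu_2\leq1/p$. In particular, all profiles are non-degenerate.
\end{lem}
\begin{proof}
The first inequality follows from $K\theta=pu\geq p\theta$.

Let $a\geq0$ be absolutely continuous and positive exactly on $[0,t_R)$, with $\kappa_a\geq0$ non-decreasing there. By \eqref{Tder},
\[
\kappa_{T_\alpha a}=\frac{\bar\kappa}{1+\bar\kappa},\qquad\text{where }\bar\kappa=\frac{T_{\alpha+1}(a\kappa_a)}{T_{\alpha+1}a}.
\]
By \eqref{TP}, this function is non-decreasing. It follows inductively that $\kappa_{K^n1}$ is non-negative and non-decreasing. Since $\mu_1^{-n}K^n1$ converges in $C^1$ to a positive multiple of $\varphi$, the same holds for $\kappa_\varphi$. From now on let $a=V\varphi$. The formula shows that $\kappa_\varphi\leq1$. With $\bar\kappa\geq\kappa_\varphi(0)+(p-1)k$, it also gives
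\[
\kappa_\varphi(0)\big(\kappa_\varphi(0)+(p-1)k\big)\geq(p-1)k,
\]
that is, $\kappa_\varphi(0)\geq k$. Thus $\kappa_a$ is non-decreasing and $\kappa_a\geq pk=p-1$.

Bounded non-decreasing functions span a dense subspace of $L^2(\nu)$. So there is such a function $h_0$ with mean zero and non-zero projection onto the eigenspace of $P$ for $\mu_2/\mu_1$. This projection $h=\lim(\mu_1/\mu_2)^nP^nh_0$ is a non-decreasing eigenfunction, and it is not constant on $[0,t_R)$.

Fix $t$ and put $q=a\,(h-c)$ with $c=Ph(t)$. Then $T_\alpha q=\varphi\,(\mu_2h-\mu_1c)$ vanishes at $t$. So \eqref{Tder} yields
\[
T_{\alpha+1}q(t)=T_{\alpha+1}q'(t)=\mu_2\varphi(t)h'(t)\geq0.
\]
Choose $s_0\in[0,t_R)$ with $h(s_0)=c$. Then $ah'=q'+\kappa_aq\geq q'+\kappa_a(s_0)q$. As $t$ was arbitrary, we conclude that
\[
T_{\alpha+1}(V\varphi h')\geq p\,\mu_2\,\varphi h'.
\]
We multiply by $V|u'|t^\alpha$, integrate, and use $T_{\alpha+1}(V|u'|)=|u'|$. The integral $\int V\varphi h'|u'|t^\alpha dt$ then appears on both sides. It is positive, and it is finite because $\varphi h'=(\varphi h)'+\kappa_\varphi\varphi h$ is bounded. Hence $p\mu_2\leq1$.
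\end{proof}

By Lemmas \ref{l:curves}, \ref{l:shape} and \ref{l:gap}, the profiles form a single curve. By \eqref{Vdecay}, $\partial_\lambda M=\langle z,1\rangle$ along it. Let $\omega=1/\varphi\in L^2(\nu)$, with mean $\bar\omega$. Equation \eqref{z} reads $(1-\mu_1P)(z/\varphi)=-\omega$. Since $\mu_2<1<\mu_1$, we obtain in $L^2(\nu)$
\begin{equation}\label{series}
\frac z\varphi=\frac{\bar\omega}{\mu_1-1}-\sum_{n=0}^\infty\mu_1^nP^n(\omega-\bar\omega).
\end{equation}

Let $\lambda>0$. For $y\in\R^N$ we introduce the function of $x\in\R^N$
\[
b_y(x)\coloneqq\varrho(x+y)-\varrho(x)-V(x)\big(u(x+y)-u(x)\big).
\]
It is non-negative because $s\mapsto(s-\lambda)_+^p$ is convex. Testing \eqref{z} with $\varrho(\cdot+y)-\varrho$ gives the identity
\begin{equation}\label{orth}
\int_{\R^N}z\,b_y\,dx=0\qquad\text{for all }y\in\R^N.
\end{equation}

\begin{lem}\label{l:sign}
For $\lambda>0$ there is $t_0\in(0,t_R)$ such that $z>0$ on $[0,t_0)$ and $z<0$ on $(t_0,\infty)$.
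\end{lem}
\begin{proof}
The function $\omega$ is strictly increasing. By \eqref{series}, $z/\varphi$ is non-increasing on $[0,t_R)$. Hence $z/\varphi=\mu_1P(z/\varphi)-\omega$ is strictly decreasing on $[0,\infty)$. Suppose that $z$ does not change sign in $B_R$. Taylor expansion on an interior annulus then gives $|\int_{B_R}zb_y|\geq c|y|^2$ for small $y$. Outside $B_R$ we have $b_y=\varrho(\cdot+y)$, and the integral of $zb_y$ over this region is $O(|y|^{p+1})$. Since $p>1$, this contradicts \eqref{orth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gauss}]
(i) Differentiating $u_\lambda(t_R)=\lambda$ gives $\partial_\lambda t_R=z(t_R)/|u'(t_R)|<0$ for $\lambda>0$. Since $u_0>0$, we have $R\to\infty$ as $\lambda\to0$. If $R\geq2\eta$, then $\kappa_u\geq k$ implies $\theta\geq\lambda(e^{k\eta^2}-1)$ on $\partial B_\eta$. By Lemma \ref{l:basic}(iii), this is impossible for large $\lambda$. So $\lambda\mapsto R$ is a decreasing homeomorphism from $[0,\infty)$ onto $(0,\infty]$. The remaining claims follow from $\eps=M^{m-2}$ and Lemma \ref{l:shape}.

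\smallskip
(ii) As $M\to\infty$, it is enough to show that $\langle z,1\rangle\neq0$ for all $\lambda>0$.

Let first $N=1$. In this step we use the variable $x$. The integral
\[
\int b_y\,dx=-\int V(x)\big(u(x+y)-u(x)\big)\,dx
\]
is a smooth, even and bounded function of $y$ which vanishes at $0$. Hence $b\coloneqq\int_\R b_y\,y^{-2}\,dy$ is non-negative and integrable, and $\int zb=0$ by \eqref{orth}. For $0\leq x<R$, integration by parts and symmetry give
\[
\frac{b(x)}{V(x)}=\int_\R\frac{V(y)-V(x)}{V(x)(y-x)}\,\partial_yu(y)\,dy=\int_0^\infty\frac{1-V(y)/V(x)}{y^2-x^2}\,2y\,|\partial_yu(y)|\,dy.
\]
For $y\geq R$ the last fraction is $1/(y^2-x^2)$, which is positive and strictly increasing in $x$. For $y<R$ it equals
\[
V(y)\,\frac{V(y)^{-1}-V(x)^{-1}}{y^2-x^2}.
\]
This is positive and non-decreasing in $x$, because $\kappa_V$ is positive and non-decreasing, so that $1/V$ is an increasing convex function of $x^2$. Thus $b/V$ is positive and strictly increasing on $[0,R)$. Let $c>0$ be its value at the zero of $z$. By Lemma \ref{l:sign}, $z\,(cV-b)$ is non-negative on all of $\R$, and it is not zero almost everywhere. Therefore $c\,\langle z,1\rangle>\int zb=0$.

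Now let $N\geq2$ and $m<\underline m_N$, that is, $m^{N+2}(2-m)^N>1$. Consider the self-adjoint operator
\[
\tilde Kf=Kf-\frac\lambda M\langle f,1\rangle.
\]
As $\langle\theta,1\rangle=pM$, we have $\tilde K\theta=p\theta$ in $B_R$. As $\tilde K\leq K$, Lemma \ref{l:gap} and the min-max principle give $\tilde K\leq1/p$ on the orthogonal complement of $\theta$. Put
\[
\sigma\coloneqq\frac{\langle\theta,1\rangle^2}{\langle\theta,\theta\rangle\langle1,1\rangle}=\frac{(\int\theta^p\,dx)^2}{\int\theta^{p+1}\,dx\int\theta^{p-1}\,dx}.
\]
Suppose that $\langle z,1\rangle=0$. Then $\langle z,\theta\rangle^2\leq(1-\sigma)\langle z,z\rangle\langle\theta,\theta\rangle$, and \eqref{z} implies
\[
\langle z,z\rangle=\langle z,\tilde Kz\rangle\leq\Big(\frac1p+\Big(p-\frac1p\Big)(1-\sigma)\Big)\langle z,z\rangle.
\]
Hence $\sigma\leq p/(p+1)=1/m$.

For a lower bound we follow an argument of \cite{FMW}. The function $\log(\theta(0)/\theta)$ is a convex increasing bijection from $[0,t_R)$ onto $[0,\infty)$. Let $\tau$ be its concave inverse. By the layer cake formula,
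\[
s^\alpha\int\theta^s\,dx=C\,\theta(0)^s\int_0^\infty e^{-y}\big(s\,\tau(y/s)\big)^\alpha\,dy\qquad\text{for }s>0.
\]
Since $s\,\tau(y/s)$ is jointly concave, the integrand is log-concave in $(s,y)$. Marginals of log-concave functions are log-concave \cite{Prekopa}, so the left-hand side is log-concave in $s$. Taking $s=p-1,\,p,\,p+1$, we get
\[
\sigma\geq(1-p^{-2})^\alpha=\big(m(2-m)\big)^{N/2}>\frac1m,
\]
a contradiction.

\smallskip
(iii) At $\lambda=0$ we have $\mu_1=p$, and we may take $\omega=e^{k|x|^2/2}$. The value $Ph(x)$ is the mean of $h$ under the normal distribution with mean $x/p$ and variance $1/p$, and $\nu$ is the centred normal distribution with variance $p/(p^2-1)$. So $\int\omega P^n\omega\,d\nu$ is the expectation of $\omega(Y_1)\omega(Y_2)$ for jointly normal vectors $Y_1,Y_2$ with law $\nu$ and correlation $p^{-n}$. Evaluating the Gaussian integrals gives
\[
\int\omega\,P^n\omega\,d\nu=\bar\omega^2\,(1-p^{-2n-2})^{-\alpha}.
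\]
Now $\partial_\lambda M(0)$ is a positive multiple of $\int\omega\,(z/\varphi)\,d\nu$. By \eqref{series} and the binomial series, it has the sign of
\[
\frac1{p-1}-\sum_{n=0}^\infty p^n\big((1-p^{-2n-2})^{-\alpha}-1\big)=\frac1{p-1}-\sum_{j=1}^\infty\binom{\alpha+j-1}{j}\frac1{p^{2j}-p}.
\]
This equals $(1-\Sigma_N(p))/(p-1)$, which is negative for $m>\overline m_N$. Hence $\eps(R)>\eps_*$ for large finite $R$. The claim follows from (i) and the intermediate value theorem.
\end{proof}

\section{Discussion of the remaining exponents}\label{s:disc}
For the Gaussian potential and $N\geq2$, we have not decided uniqueness for prescribed $\eps$ in the range $\underline m_N\leq m\leq\overline m_N$. This gap is short. Expanding the logarithm of $m^{N+2}(2-m)^N$ at $m=1$ shows that $\underline m_N=1+\frac2{N+1}+O(N^{-3})$. From \eqref{Sigma} we get $p_N>\alpha$ and then
\[
p_N=\alpha+\frac{\alpha(\alpha+1)}{2(1+p_N+p_N^2)}+O(N^{-1})=\frac{N+1}2+O(N^{-1}),
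\]
so that $\overline m_N$ has the same expansion. We conjecture that $\overline m_N$ is the exact threshold. Together with \cite{DYY}, Theorem \ref{t:gauss} already shows that, as $m$ increases, uniqueness first holds, then fails, and holds again from $m=2$ on.

For general potentials, the exponents $m_\pm$ in Theorem \ref{t:general} depend on $G$, and we make no claim about uniqueness between them. In one dimension, the behaviour near $m=2$ depends on the potential. Uniqueness holds for the Gaussian. It fails whenever $G$ has an infinite second moment, because the last part of Section \ref{s:two} does not use $N\geq2$. It remains open to characterize the potentials on $\R$ for which stationary solutions are unique for all $1<m<2$.

\end{document}
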